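# Polylogarithmic Approximation of Tree Edit Distance in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree edit distance counts the node insertions, deletions, and relabelings needed to turn one ordered labeled forest into another. For strings, moderately small edit distances can be approximated within a polylogarithmic factor in truly sublinear time. For trees, the only known sublinear-time algorithm, due to Hu, Kociumaka, Nogler, and Saha (2026), loses a factor of $\tau n^{o(1)}$ in accuracy to gain a factor of $\tau$ in speed. Is this loss inherent to trees?

We show that it is not. In the same query model, and for every constant $\delta>0$, we distinguish distance at most $k$ from distance above $k(\log n)^{O(1/\delta)}$ in time
$$O\big(n^{\delta}\cdot(n/k+\min\{k^2,\;n^{2/3}k^{1/3}\})\big).$$
This gives truly sublinear time throughout the range $n^{\Omega(1)}\le k\le n^{1-\Omega(1)}$. Up to the factor $n^\delta$, the bound is optimal for $k\le n^{1/3}$, and it is at least as good as the $n/k+k^2$ bound of Bringmann, Cassis, Fischer, and Kociumaka for strings.

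## 1 Introduction

Edit distance and tree edit distance are the standard measures of similarity for sequential and hierarchical data, respectively. The tree edit distance $\mathsf{ted}(F,G)$ of two ordered labeled forests is the least number of node insertions, deletions, and relabelings that transform $F$ into $G$ [Tai79]. Strings are the special case of forests made of isolated nodes.

For forests with at most $n$ nodes, the distance can be computed in $\tilde O(n^{(3+\omega)/2})$ time [NPS+25], where $\omega$ is the matrix multiplication exponent. If it is at most $k$, then $\tilde O(n+k^6)$ time suffices [KS25]. A $(1+\epsilon)$-approximation takes near-quadratic time [BGHS19], and a $(3+\epsilon)$-approximation takes truly subquadratic time [SS22]. Recently, Hu, Kociumaka, Nogler, and Saha [HKNS26] obtained a $(\log n)^{O(1/\delta)}$-approximation in $O(n^{1+\delta})$ time, extending a result for strings by Andoni, Krauthgamer, and Onak [AKO10].

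Below linear time, much less is known for trees than for strings. A long line of work on strings [BEK+03, GKS19, KS20, BCR20, GKKS22] led to subpolynomial approximation in $O(n/k+k^{4+o(1)})$ time [BCFN22] and then in $O(n/k+k^{2+o(1)})$ time [BCFK24]. In both results, a small polynomial overhead makes the factor polylogarithmic.

For trees, [HKNS26] introduced a query model and gave a $\tau n^{o(1)}$-approximation of $1+\mathsf{ted}(F,G)$ in $O(n/\tau)$ time. Every polynomial speed-up thus costs a polynomial factor in accuracy. They ask which approximations are achievable for trees in truly sublinear time, and whether results similar to those for strings are possible. The following parts of this question remained open: *Can tree edit distance be approximated within a subpolynomial factor in truly sublinear time? Can this be done as fast as for strings?*

We answer both affirmatively. For example, if the distance is about $n^{1/3}$, we approximate it within a polylogarithmic factor in $O(n^{2/3+\delta})$ time. In the same time, the algorithm of [HKNS26] guarantees a factor of about $n^{1/3-\delta}$.

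### 1.1 Our Contribution

We use the access model of [HKNS26]. A forest is represented by its balanced sequence of parentheses, with one matching pair per node. Given a position, a constant-time query returns the label of its node and the position of its *twin*, the matching parenthesis. The sizes $|F|$ and $|G|$ are known, and labels are positive integers bounded by $\mathrm{poly}(n)$.

**Problem 1.1 (Gap Tree Edit Distance).** Given forests $F,G$ with at most $n$ nodes each and integers $K\ge k\ge1$, report YES if $\mathsf{ted}(F,G)\le k$ and NO if $\mathsf{ted}(F,G)>K$. Either answer is allowed in between.

**Theorem 1.2.** *There is a constant $C_0$ such that, for every integer $M$ with $\max\{16,\log n\}\le M\le n$ and all $K\ge C_0\,kM\log_M n$, Problem 1.1 can be solved correctly with high probability in time*
$$\Big(\frac nK+k\cdot\min\Big\{k,\ \Big(\frac nK\Big)^{2/3}\Big\}\Big)\cdot M^{O(1)}(\log n)^{O(\log_M n)}.$$

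Suitable choices of $M$ yield approximation algorithms that need no bound on the distance.

**Corollary 1.3.** *Let $\Delta=1+\mathsf{ted}(F,G)$ and $T=n/\Delta+\min\{\Delta^2,n^{2/3}\Delta^{1/3}\}$. With high probability, one can approximate $\Delta$:*

1. *within a factor of $(\log n)^{O(1/\delta)}$ in $O(Tn^\delta)$ time, for every constant $\delta\in(0,1)$; and*
2. *within a factor of $2^{O(\sqrt{\log n\log\log n})}$ in $T\cdot2^{O(\sqrt{\log n\log\log n})}$ time.*

To compare the bounds, write $N=n/K$ and ignore $n^{o(1)}$ factors. The algorithm of [HKNS26] solves Problem 1.1 in time $kN$, whereas ours takes time $N+k\min\{k,N^{2/3}\}$.

For $K<n$, any algorithm needs $\Omega(N)$ queries, because it must tell $n$ identical isolated nodes from a copy with $K+1$ random nodes relabeled. Hence our bound is almost optimal whenever $k^2\le N$. For subpolynomial gaps and $k\ge n^{2/5+\Omega(1)}$, it also improves on [BCFK24] for strings. We do not claim that the second term is tight, and we do not obtain a constant factor.

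### 1.2 Notation

We write $[i..j]$ and $[i..j)$ for integer intervals. The positions of $F$ are $[0..2|F|)$. We identify a node with the pair $(x,y)$ of its opening and closing positions. Nodes do not *cross*: no two nodes $(x,y)$ and $(x',y')$ satisfy $x<x'<y<y'$.

Define $f:\mathbb Z^2\to\mathbb Z$ by letting $f(x,y)$ be the label of the node $(x,y)$ of $F$, or $0$ if there is no such node. Define $g$ from $G$ in the same way. The *points* of $f$ and $g$ are the arguments with nonzero values. Each column (fixed $x$) and each row (fixed $y$) contains at most one point, which one query reveals.

A *piece* $P$ consists of $d\in\{1,2\}$ disjoint nonempty intervals $I_1,\dots,I_d$ of positions of $F$, listed from left to right. Its size $|P|$ is their total length, and $P_0$ denotes the single interval of all positions. A node is *inside* $P$ if both of its positions belong to $P$. For $d=2$, the nodes in $I_1\times I_2$ form the *spine* of $P$. The piece is *$\tau$-thick* if $d=1$, or if its spine has at least $\tau$ nodes and includes $(\min I_1,\max I_2)$.

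A *shift* for $P$ is a vector $u\in\mathbb Z^d$. It is *exact* if $f(z)=g(z+(u_i,u_j))$ for all $i\le j$ and all $z\in I_i\times I_j$. It *misses* a node $z\in I_i\times I_j$ if this equality fails at $z$.

"With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$, and $C$ denotes a constant that is large enough for this purpose. We assume that $n$ is large. All parameters are polynomially bounded in $n$, and time bounds that depend on sample sizes hold w.h.p. The notation $\tilde O(\cdot)$ hides $(\log n)^{O(1)}$ factors.

### 1.3 Technical Overview

**A Hierarchy of Shifts.** The framework of [AKO10], carried over to trees in [HKNS26], splits $F$ recursively into pieces. Each piece may choose a shift close to that of its parent. *Precision sampling* assigns each piece a random threshold $\tau$, and the task is to decide whether the piece can be aligned at cost roughly $\tau$. Pieces not much larger than their thresholds can be ignored. Altogether, about $n/K$ positions of $F$ are inspected, but each is compared under at least $k$ shifts, which cancels the savings.

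**Stopping at the First Success.** We run the recursive tests for all candidate shifts of a piece *in parallel* and stop once one of them accepts. Wrong shifts need never be refuted. The time spent is the number of candidates multiplied by the time needed for the shift of an optimal alignment.

Candidates need only be spaced $\tau$ apart, so the slowdowns telescope: a piece with threshold $\tau\le k$ runs about $k/\tau$ times slower than the root. This factor is small in expectation. The optimal alignment edits only $O(k)$ pieces per level. If we can accept each unedited piece without recursing, about $k$ calls therefore suffice in total. This leads to the following problem.

**Problem 1.4 (Match queries).** We are given a $\tau$-thick piece $P$ with $0<\tau\le|P|$, an integer $r$ with $0\le r\le3\tau$, and an integer $W\ge\max\{1,r\}$. A query is a shift $s\in[-W..W]^d$.

- The answer must be YES if some exact shift $u$ has $\|u-s\|_\infty\le r$.
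- The answer may be YES only if some shift $u$ with $\|u-s\|_\infty\le8r$ misses $O(\tau\log n)$ nodes inside $P$.

**Theorem 1.5.** *There are data structures for Problem 1.4 that answer:*

- *(a) any $q$ queries in $\tilde O(|P|/\tau+W+q(r+1))$ time in total; and*
- *(b) each query in $\tilde O(\sqrt{r+1}\cdot|P|/\tau)$ time.*

*W.h.p., all answers are correct, even if the queries are chosen adaptively.*

**Answering Match Queries.** Checking one shift by sampling costs $\tilde O(|P|/\tau)$ time, so part (a) can afford only a few such checks. For strings, Goldenberg, Kociumaka, Krauthgamer, and Saha [GKKS23] share one sample among all shifts by observing that the difference of two good shifts is an approximate period. Exact periods play this role in [GKS19, KS20, BCFN22].

Our shifts are two-dimensional, and we use this observation without extracting a single period. Signed sums of differences of good shifts lead to further good shifts. The pigeonhole bound on sets with distinct subset sums (see [TV06]) then limits both the successful and the failed checks to $O(\log n)$.

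Part (b) is a meet-in-the-middle search of the kind used for strings in [BEK+03, BCR20, CGK+20, JK25]. It uses min-wise sampling [Bro97] to coordinate the two intervals of a piece.

**Coping with Two Shifts.** Pieces with two intervals are standard for trees [SS22, DGH+23], and [HKNS26] organize them into a hierarchy. As in that work, we cannot afford to try the two coordinates of a shift independently, since this would square the slowdown. Our decomposition creates a two-interval piece only when its spine is thick, and it gives up on thin spines. A random spine node is then likely to have a partner in $G$. Since the possible partners do not cross, they determine only linearly many candidates.

## 2 Decomposing Forests

This section defines the cost of a piece and shows how to split a piece and list its candidate shifts. A node *links* two disjoint intervals if it has one position in each.

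**Fact 2.1.** *Among $m\ge1$ disjoint intervals, fewer than $2m$ pairs are linked by nodes of a given forest.*

*Proof.* Place the intervals on a circle in their natural order and join the linked pairs by chords. Nodes do not cross, so the resulting graph is outerplanar. ∎

### 2.1 Costs of Pieces

Let $s$ be a shift for $P$. The cost of a function $\varphi:P\to\mathbb Z$ is the sum of:

- the total variation of the sequence $s_j,\varphi(\min I_j),\dots,\varphi(\max I_j),s_j$, for each interval $I_j$; and
- the number of nodes $(x,y)$ inside $P$ with $f(x,y)\ne g(x+\varphi(x),y+\varphi(y))$.

Let $D(P,s)$ be the minimum cost. If every interval of a piece $Q$ lies in an interval of $P$, then $s|_Q$ denotes the shift that $Q$ inherits from $s$.

We use Tai's characterization [Tai79]. An *alignment* pairs some nodes of $F$ with nodes of $G$ so that the induced map on positions is increasing. The distance $\mathsf{ted}(F,G)$ is the minimum, over alignments, of the number of unpaired nodes plus the number of pairs with different labels.

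**Lemma 2.2.**

1. *$\mathsf{ted}(F,G)\le2D(P_0,0)+\big||F|-|G|\big|$.*
2. *Let $P$ be partitioned into pieces $Q$ whose intervals lie in intervals of $P$. Suppose that all but $L$ of the nodes inside $P$ are inside one of the parts. For any shifts $s$ and $s_Q$,*
$$D(P,s)\le L+\sum_Q\big(D(Q,s_Q)+2\|s_Q-s|_Q\|_1\big).$$

*Proof.* For the first claim, take an optimal $\varphi$ and let $\pi(x)=x+\varphi(x)$. Call $x$ a *record* if $\pi(x)>\pi(x')$ for all $x'<x$. The quantity $h(x)=\max_{x'\le x}\pi(x')-\pi(x)$ is nonnegative and vanishes at records. At every other position,
$$h(x)=h(x-1)-1+\varphi(x-1)-\varphi(x).$$
Summing over $x$ shows that the number of non-records is at most the total variation of $\varphi$.

Hence all but at most $D(P_0,0)$ nodes $(x,y)$ consist of two records and satisfy $f(x,y)=g(\pi(x),\pi(y))$. These nodes form an alignment without relabelings. It leaves at most $D(P_0,0)$ nodes of $F$ and at most $D(P_0,0)+|G|-|F|$ nodes of $G$ unpaired.

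For the second claim, concatenate optimal functions for the parts. By the triangle inequality, we may route the variation through the relevant coordinates of $s_Q$ and $s$ at both ends of every interval of $Q$. This adds $2\|s_Q-s|_Q\|_1$ for each part. ∎

The next lemma describes an optimal alignment in the form needed by our analysis. The algorithm never computes it. For a set of positions $S$, we write $w(S)=\sum_{x\in S}w(x)$.

**Lemma 2.3.** *If $\mathsf{ted}(F,G)\le k$, then there are functions $\sigma:P_0\to[-2k..2k]$ and $w:P_0\to\mathbb Z_{\ge0}$ and a set of* preserved *nodes of $F$ such that:*

1. *$w(P_0)\le4k$, and $w=1$ at both positions of every node that is not preserved;*
2. *$|\sigma(x)-\sigma(x')|\le w(I)$ for every interval $I$ and all $x,x'\in I$;*
3. *$(x,y)\mapsto(x+\sigma(x),y+\sigma(y))$ maps preserved nodes injectively to nodes of $G$; and*
4. *if a piece $P$ has $w(P)=0$, then $\sigma$ is constant on each of its intervals, and these constants form an exact shift.*

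*Proof.* Fix an optimal alignment. Call a node, and its two positions, preserved if the node is paired with a node of the same label. Let $\pi$ be the induced increasing map on preserved positions.

For a preserved position $x$, let $w(x)=\pi(x)-\pi(x^-)-1$. Here $x^-$ is the previous preserved position, and $\pi(x^-)=-1$ if there is none. Set $w(x)=1$ elsewhere. Let $\sigma(x)=\sum_{x'\le x}\pm w(x')$, with a plus sign exactly at the preserved positions.

Each forest has at most $k$ nodes that are unpaired or relabeled, so the terms of either sign sum to at most $2k$. Moreover, $\pi(x)=x+\sigma(x)$ for preserved $x$. This proves the first three claims.

If $w(P)=0$, then all positions of $P$ are preserved, and $\pi$ translates each interval of $P$. The map $\pi$ is increasing, preserves labels, and commutes with taking twins. Thus $f(x,y)=g(\pi(x),\pi(y))$ for all $x,y\in P$. ∎

Whenever $\mathsf{ted}(F,G)\le k$, we fix such $\sigma$ and $w$. A shift $s$ is *$\rho$-accurate* for $P$ if $|\sigma(x)-s_j|\le3\rho$ for every $j$ and every $x\in I_j$.

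### 2.2 Splitting a Piece

**Lemma 2.4.** *Given $\tau\ge1$ and a piece $P$ with $|P|>M\tau$, one can partition $P$ in $\tilde O(|P|/\tau)$ time into at most $8M$ pieces of size at most $4|P|/M$, whose intervals lie in intervals of $P$. W.h.p., all parts are $\tau$-thick, and all but $O(M\tau)$ of the nodes inside $P$ are inside a part.*

*Proof.* Cut the intervals of $P$ into at most $M+2$ *blocks* of length at most $\lceil|P|/M\rceil$. Sample each node inside $P$ with probability $p=\min\{1,C\tau^{-1}\log n\}$ by sampling opening positions.

The nodes linking two given blocks are nested, so they form a chain. Call the pair of blocks *heavy* if at least $2p\tau$ nodes of its chain are sampled. For each heavy pair, let $(x,y)$ and $(x',y')$ be the outermost and innermost sampled nodes, and create the part with intervals $[x..x']$ and $[y'..y]$. Each maximal uncovered interval of a block becomes a part by itself.

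Since nodes do not cross, $[x..x']\cup[y'..y]$ is closed under taking twins. It therefore contains no endpoint of an interval created for another heavy pair, and so the parts are disjoint. By Fact 2.1, there are $h<2(M+2)$ heavy pairs. The number of parts is at most $h+(M+2+2h)\le8M$, and each has size at most $2\lceil|P|/M\rceil\le4|P|/M$.

Consider a node with both positions in one block. If either position lies in a two-interval part, then so does the other. Otherwise, both lie in the same uncovered interval. Indeed, a covered interval between them would have an endpoint whose twin is in another block, which would create a crossing. Thus, only nodes linking distinct blocks can be lost.

By the Chernoff bound, the following holds w.h.p. in every chain. Each run of fewer than $\tau$ consecutive nodes has fewer than $2p\tau$ samples, and each run of at least $4\tau$ nodes has at least $2p\tau$ samples. The first property makes all parts $\tau$-thick. By the second, a chain that is not heavy has fewer than $4\tau$ nodes, and a heavy chain loses fewer than $4\tau$ nodes at either end. There are $O(M)$ nonempty chains by Fact 2.1. ∎

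### 2.3 Listing Candidate Shifts

**Lemma 2.5.** *Let $Q$ be a $\tau$-thick piece, and let $0<\tau'\le\rho\le\tau$ with $\rho\ge1$. After $\tilde O(1+|Q|/\tau')$-time randomized preprocessing, given $s\in[-W..W]^d$, one can list $O((\rho/\tau')\log n)$ shifts $s'$ with $\|s'-s\|_\infty\le5\rho$ in time*
$$\tilde O\big(\rho/\tau'+\min\{\rho,|Q|/\tau'\}\big).$$
*If $\mathsf{ted}(F,G)\le k$ and $w(Q)\le\tau'$, then w.h.p. the list of every $\rho$-accurate $s$ contains a $\tau'$-accurate shift.*

*Proof.* Let $\gamma=\lceil\tau'\rceil$. Rounding an integer down to a multiple of $\gamma$ changes it by less than $\tau'$. If $Q$ has one interval, we list all multiples of $\gamma$ within distance $4\rho$ of $s$. Any value of $\sigma$ on $Q$, rounded down, is then listed, and it is $\tau'$-accurate by Lemma 2.3.

Suppose that $Q$ has two intervals, and let $\nu=\tau/(4(|Q|/\gamma+2))$. During preprocessing, we draw $C\log n$ independent uniform spine nodes, called *references*. Rejection sampling does this in $\tilde O(|Q|/\tau)$ time. We also sample a set $U\subseteq[-4\rho,4\rho]\cap\mathbb Z$ at rate $\min\{1,C\nu^{-1}\log n\}$. As $\rho\le\tau$, its size is $\tilde O(\min\{\rho,1+|Q|/\tau'\})$.

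Given $s$, we inspect column $x+s_1+a$ of $g$ for every reference $(x,y)$ and every $a\in U$. If the column contains a point $(x,y)+t$ with $\|t-s\|_\infty\le4\rho$, we round both coordinates of $t$ down to multiples of $\gamma$ and list the result. Duplicates are removed.

*Length of the list.* For a fixed reference, the relevant nodes of $G$ open in one interval of length $O(\rho)$ and close in another. Cut the union of these two intervals at their ends and before the positions of $x+\gamma\mathbb Z$ and $y+\gamma\mathbb Z$. This gives $O(\rho/\tau')$ disjoint intervals. The rounded vector is determined by the intervals in which the node opens and closes, so Fact 2.1 leaves $O(\rho/\tau')$ possibilities.

*Accuracy.* Tile $I_1\times I_2$ with squares of side $\gamma$. The spine is a chain of nested nodes, so it meets at most $|Q|/\gamma+2$ squares. Call a spine node *good* if its square contains at least $\nu$ preserved spine nodes. At most $w(Q)/2\le\tau/2$ spine nodes are not preserved, and at most $\tau/4$ preserved ones are not good. Hence at least a quarter of the spine is good, and w.h.p. some reference $(x,y)$ is good.

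Each preserved spine node $(x',y')$ in its square yields a point $(x,y)+t$ of $g$, where
$$t=(x'-x+\sigma(x'),\ y'-y+\sigma(y')).$$
If $s$ is $\rho$-accurate, then $\|t-s\|_\infty\le\tau'+3\rho\le4\rho$. Moreover, $t_j$ is within $\tau'+w(Q)\le2\tau'$ of every value of $\sigma$ on $I_j$, so $t$ is $\tau'$-accurate after rounding. These points occupy at least $\nu$ distinct columns, and w.h.p. we inspect one of them. A union bound over $s$ completes the proof. ∎

## 3 Approximating Tree Edit Distance

In this section, we derive Theorem 1.2 from Theorem 1.5. We may assume that $F$ is nonempty, that $\big||F|-|G|\big|\le k$, and that $K<2n$, since otherwise the answer is immediate. For a sufficiently large constant $C_1$, set
$$H=\lceil\log_{M/4}(2n)\rceil,\qquad\lambda=\frac1{2H},\qquad\eta=\frac{\lambda}{8M},\qquad R=\lceil C\lambda^{-2}\log n\rceil,$$
$$A=C_1MH,\qquad\tau_0=\frac K{20A},\qquad W=5Hk.$$
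A sufficiently large $C_0$ guarantees $\tau_0\ge8k$. We write $\hat O(\cdot)$ to hide factors $M^{O(1)}(\log n)^{O(H)}$.

**Tasks.** A *task* $v$ consists of a piece $P_v$ and a threshold $\tau_v$. We define
$$\rho_v=\min\{\tau_v,k\},\qquad\ell_v=|P_v|/\tau_v,\qquad\mu_v=k/\rho_v.$$
These will be its search radius, sample size, and slowdown, respectively. The task is *small* if $\ell_v\le M$. It is a *leaf* if it is small or if $\tau_v<1$.

The root task is $(P_0,\tau_0)$. If $v$ is not a leaf, we split $P_v$ using Lemma 2.4 with threshold $\tau_v$. For each part $Q$ and each $j\in[1..R]$, we then draw an independent exponential variable $E_{Q,j}$ of mean $1$ and create the child
$$v_{Q,j}=\big(Q,\ \tau_v\cdot\max\{\eta,\min\{1,E_{Q,j}\}\}\big).$$
Exponential variables were used for precision sampling in [And17]. Rounding them to $O(\log n)$ bits changes the probabilities below negligibly.

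Piece sizes drop by a factor of at least $M/4$ per level, so the depth is at most $H$. The pieces sharing a sequence of indices $j$ are disjoint, so there are at most $2nR^i$ tasks at depth $i$. As $M\ge\log n$, there are at most $n^{4+o(1)}$ tasks in total, and we may take union bounds over all tasks and shifts. In particular, w.h.p. every $P_v$ is $\tau_v$-thick. The analysis treats all randomness as drawn in advance, whereas the algorithm creates a task only when it is needed.

Every task that is not small has one of the structures of Theorem 1.5, with $\tau=\tau_v$ and $r=\lfloor3\rho_v\rfloor$. For a child $v'=v_{Q,j}$ and a shift $s$ for $P_v$, we define a list $L(v',s)$:

- If $\tau_{v'}\ge k$, it consists of $s|_Q$ alone.
- Otherwise, it is the list of Lemma 2.5 for $s|_Q$, with $(\tau,\rho,\tau')=(\tau_v,\rho_v,\tau_{v'})$.

In both cases,
$$|L(v',s)|=O\big((\mu_{v'}/\mu_v)\log n\big)\qquad\text{and}\qquad\mu_{v'}/\mu_v\le1/\eta.\tag{1}$$

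**The Algorithm.** Algorithm 1 either accepts or runs forever. We measure its progress in *ticks*. Parallel branches receive ticks in round-robin order and are abandoned when they are no longer needed. A stalled branch, including one with an empty list, consumes ticks forever. Each task has a *price* $q_v\ge1$, chosen later. Lines 2–5 are executed without interruption.

```text
Algorithm 1: Test(v, s)
1  wait for q_v ticks
2  if v is small then accept
3  if the match query s for v returns YES then accept
4  if v is a leaf then stall
5  compute L(v', s) for every child v' of v
6  in parallel for j = 1, ..., R:
7      for each part Q of P_v in turn:
8          run Test(v_{Q,j}, s') in parallel for all s' in L(v_{Q,j}, s),
           until one of these calls accepts
9  accept as soon as at least R/e branches of Line 6 have finished
```

We start with $\mathsf{Test}(\mathrm{root},0)$. Each level changes a coordinate of the shift by at most $5k$, so all coordinates stay in $[-W..W]$.

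**Lemma 3.1 (Soundness).** *If $\mathsf{ted}(F,G)>K$, then w.h.p. $\mathsf{Test}(\mathrm{root},0)$ never accepts.*

*Proof.* Let $A_i=A(1+3\lambda)^{H-i}\le5A$. We show that, w.h.p., every accepting call $\mathsf{Test}(v,s)$ at depth $i$ satisfies $D(P_v,s)\le A_i\tau_v$. At the root, Lemma 2.2 then turns acceptance into $\mathsf{ted}(F,G)\le10A\tau_0+k\le K$.

Fix a non-leaf task $v$ at depth $i$ and a shift $s$, and condition on the partition of $P_v$. The values
$$d_Q=\min\{D(Q,s'):\|s'-s|_Q\|_\infty\le5\rho_v\}$$
do not depend on the variables $E_{Q,j}$. Let $X_j$ be the event that $d_Q\le A_{i+1}\tau_v(E_{Q,j}+\eta)$ for all parts $Q$. These $R$ events are independent, and
$$\Pr[X_j]\le\exp\Big(8M\eta-\frac{\sum_Qd_Q}{A_{i+1}\tau_v}\Big).$$
If $\sum_Qd_Q>(1+2\lambda)A_{i+1}\tau_v$, this is at most $e^{-1-\lambda}$. By Hoeffding's inequality, w.h.p. fewer than $R/e$ of the events then occur. Assume that this implication holds for all $v$ and $s$, and that all applications of Lemma 2.4 and Theorem 1.5 succeed.

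We proceed by induction from the leaves. If a call accepts in Line 2, then $D(P_v,s)\le|P_v|\le M\tau_v$. If it accepts in Line 3, let $u$ be the shift guaranteed by Problem 1.4. The function equal to $u_j$ on $I_j$ has cost $O(\tau_v\log n)\le A\tau_v$.

Suppose that the call accepts in Line 9. For every finished branch $j$, the inductive assumption gives $d_Q\le A_{i+1}\tau_{v_{Q,j}}$ for all $Q$, so $X_j$ occurs. Hence $\sum_Qd_Q\le(1+2\lambda)A_{i+1}\tau_v$. By Lemmas 2.2 and 2.4,
$$D(P_v,s)\le\sum_Qd_Q+O(M\tau_v)\le(1+3\lambda)A_{i+1}\tau_v=A_i\tau_v,$$
because $\lambda A=C_1M/2$ and $C_1$ is large. ∎

**Lemma 3.2 (Completeness).** *If $\mathsf{ted}(F,G)\le k$, then w.h.p. $\mathsf{Test}(\mathrm{root},0)$ accepts within $\hat O\big(\sum_{v\in\mathcal T}\mu_vq_v\big)$ ticks. Here $\mathcal T$ consists of the root and the children of all tasks $v$ with $w(P_v)>0$.*

*Proof.* Let $\kappa_i=(1-\lambda)^{H-i}\in[\frac12,1]$. A task $v$ at depth $i$ is *light* if $w(P_v)\le\kappa_i\tau_v$. A call $\mathsf{Test}(v,s)$ is *faithful* if $v$ is light and $s$ is $\rho_v$-accurate for $P_v$. The initial call is faithful because $w(P_0)\le4k\le\tau_0/2$ and $|\sigma|\le2k$.

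Consider a light non-leaf task $v$ at depth $i$. Call an index $j$ *lucky* if all the children $v_{Q,j}$ are light. The numbers $a_Q=w(Q)/(\kappa_{i+1}\tau_v)$ sum to at most $1-\lambda$. Thus $j$ is lucky whenever $E_{Q,j}\ge a_Q$ for all $Q$, which happens with probability at least $e^{-1+\lambda}$. By Hoeffding's inequality, w.h.p. every such task has at least $R/e$ lucky indices. Assume this, along with the guarantees of Lemmas 2.4 and 2.5 and of Theorem 1.5.

For a light task $v$, let $T(v)$ be the largest number of ticks that a faithful call to $v$ needs in order to accept. If $v$ is small, then $T(v)\le q_v$. The same holds if $w(P_v)=0$: by Lemma 2.3, an exact shift lies within distance $\lfloor3\rho_v\rfloor$ of $s$, so Line 3 accepts.

Otherwise, $\tau_v\ge w(P_v)\ge1$, so $v$ is not a leaf. Let $v'=v_{Q,j}$ with $j$ lucky. The list $L(v',s)$ contains a $\rho_{v'}$-accurate shift. If $\tau_{v'}\ge k$, this holds because $\rho_{v'}=\rho_v$. Otherwise, it follows from Lemma 2.5. Hence one of the calls in Line 8 is faithful, and this line finishes within $|L(v',s)|\cdot T(v')$ ticks of its branch.

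The call accepts by the time all lucky branches have finished. Each branch receives at least one of every $R$ ticks, so (1) yields
$$\mu_vT(v)\le\mu_vq_v+O(R\log n)\sum_{j\text{ lucky}}\sum_Q\mu_{v_{Q,j}}T(v_{Q,j}).$$
Unrolling this recurrence from the root, where $\mu=1$, involves only tasks in $\mathcal T$, each at most once. The accumulated factor is at most $O(R\log n)^H=\hat O(1)$. ∎

**Lemma 3.3.** *If $\mathsf{ted}(F,G)\le k$, then, with probability at least $3/4$,*
$$\sum_v\ell_v=\hat O(n/K)\qquad\text{and}\qquad\sum_{v\in\mathcal T}\mu_v=\hat O(k),$$
*where the first sum ranges over all tasks.*

*Proof.* An exponential variable $E$ of mean $1$ satisfies
$$\mathbb E\big[1/\max\{\eta,\min\{1,E\}\}\big]\le2+\ln(1/\eta)=O(\log n).$$
Fix nonnegative weights $a(x)$ on the positions of $F$. For each $j$, the pieces of the children $v_{Q,j}$ partition $P_v$. Hence the expected sum of $a(P_v)\tau_0/\tau_v$ over a level grows by a factor of $O(R\log n)$ from each level to the next. Consequently,
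$$\mathbb E\Big[\sum_va(P_v)\,\tau_0/\tau_v\Big]=\hat O(a(P_0)).$$

We apply Markov's inequality for $a=1$ and for $a=w$. The former gives the first bound. Since $\mu_v\le\tau_0/\tau_v$, the latter gives $\sum_vw(P_v)\mu_v=\hat O(k)$. Every non-root task of $\mathcal T$ has a parent $v$ with $w(P_v)\ge1$. By (1), the values $\mu$ of the children of $v$ sum to at most $8MR\mu_v/\eta=\hat O(\mu_v)$, which proves the second bound. ∎

*Proof of Theorem 1.2.* Let $N=n/K$. Suppose first that $\mathsf{ted}(F,G)\le k$ and that the conclusions of Lemmas 3.2 and 3.3 hold.

We distinguish two kinds of work. The *setup* of a task $v$ consists of creating its children and preprocessing their lists, which takes $\hat O(\ell_v)$ time. If $v$ uses structure (a) of Theorem 1.5, its setup also includes the term $\tilde O(\ell_v+W)=\hat O(\ell_v+k)$ of that structure.

The remaining work of a call consists of one match query, the lists, and starting $\hat O(1)$ branches. By Lemma 2.5 and (1), the lists take $\hat O(\min\{\rho_v,\ell_v\})$ time. We choose the prices so that the remaining work is $\hat O(q_v)$, and we charge it to the ticks spent in Line 1. Scheduling a tick takes $\hat O(1)$ time. The running time is therefore $\hat O(1)$ per tick, plus the setup. We give two choices of prices.

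*First choice.* We use structure (a) everywhere and set $q_v=k$. By Lemmas 3.2 and 3.3, the algorithm accepts within $\hat O(k^2)$ ticks. A task is set up only after some call to it has waited for $k$ ticks, so $\hat O(k)$ tasks are set up. The total time is $\hat O(N+k^2)$.

*Second choice.* Let $t=\lceil N^{1/3}\rceil$. We treat the tasks as follows.

- If $v$ is small, we set $q_v=1$.
- Otherwise, if $\ell_v>t$, we use structure (a) and set $q_v=\lceil\rho_v\rceil$. Then $\mu_vq_v\le\mu_v+k\le\mu_v+k\ell_v/t$, and the setup costs $\hat O(\ell_v+k\ell_v/t)$.
- Otherwise, we use structure (b) and set $q_v=\lceil(1+\sqrt{\rho_v})\ell_v\rceil$. If $\rho_v\le t^2$, then $\mu_vq_v=O(\mu_vt^2)$. If $\rho_v>t^2$, then $\mu_vq_v=O(k\ell_v/\sqrt{\rho_v})=O(k\ell_v/t)$.

In all cases, $\mu_vq_v=O(\mu_vt^2+k\ell_v/t)$. By Lemmas 3.2 and 3.3, the total time is $\hat O(N+kt^2+kN/t)=\hat O(N+kN^{2/3})$.

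We use the choice with the smaller bound and abort the execution once it exceeds that bound. If $\mathsf{ted}(F,G)\le k$, the execution accepts with probability at least $2/3$. If $\mathsf{ted}(F,G)>K$, then w.h.p. it does not accept, by Lemma 3.1. We perform $O(\log n)$ independent executions and report YES if any of them accepts. ∎

*Proof of Corollary 1.3.* Take $M=(\log n)^{\Theta(1/\delta)}$ for the first claim and $M=2^{\Theta(\sqrt{\log n\log\log n})}$ for the second. Let $\alpha=\lceil C_0M\log_Mn\rceil$. We run Theorem 1.2 with $K=\alpha k$, in parallel for all powers of two $k\le4n$.

If the test for $k=1$ reports YES, we output $1$, since $\Delta\le1+\alpha$. If the test for some $k$ reports NO and the test for $2k$ reports YES, we output $k$, since $k<\mathsf{ted}(F,G)\le2\alpha k$.

All tests with $k\ge\mathsf{ted}(F,G)$ report YES, and all tests with $\alpha k<\mathsf{ted}(F,G)$ report NO. One of the stopping conditions is therefore met once the tests with $(\Delta-1)/(2\alpha)\le k\le2\Delta$ have finished. Each of them takes $\hat O(T)$ time. ∎

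## 4 Answering Match Queries

Section 4.1 shows how to compare one rectangle of $f$ with many of its translates in $g$. Section 4.2 searches for a shift without trying all candidates. We combine them into Theorem 1.5 in Section 4.3.

### 4.1 Sharing a Sample Among Shifts

Let $V=[-2W..2W]^2$. Let $m=O(\log n)$ be the least positive integer with $2^m>(8Wm+1)^2$, and let $B=4Wm$. For $u\in\mathbb Z^2$, define the set of *mismatches*
$$\mathcal E(u)=\{z\in\mathbb Z^2:f(z)\ne g(z+u)\}.$$
For $u_0,\dots,u_h\in V$, define
$$\mathrm{span}(u_0,\dots,u_h)=\Big\{u_0+\sum_{i=1}^h\epsilon_i(u_i-u_0):\epsilon_i\in\{-1,0,1\}\Big\}.$$

**Fact 4.1.** *For all $u_0,\dots,u_m\in V$, there is an index $i\ge1$ with $u_i\in\mathrm{span}(u_0,\dots,u_{i-1})$.*

*Proof.* The $2^m$ subset sums of the vectors $u_i-u_0$ lie in $[-B..B]^2$, so two of them coincide. Subtract them and solve for the last vector with a nonzero coefficient. ∎

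**Lemma 4.2.** *If $u\in\mathrm{span}(u_0,\dots,u_h)$ with $h\le m$, then $\mathcal E(u)$ is covered by at most $2m+1$ sets of the form $\mathcal E(u_i)-t$ with $\|t\|_\infty\le B$.*

*Proof.* If $z\notin\mathcal E(a)$ and $z+a-b\notin\mathcal E(b)$, then
$$f(z)=g(z+a)=f(z+a-b).$$
The vector $u-u_0$ is a sum of at most $m$ differences $a-b$ with $a,b\in\{u_0,\dots,u_h\}$. Its partial sums $t$ satisfy $\|t\|_\infty\le B$. Apply the displayed identity to each difference in turn, and then use $u_0$ once more. This gives $f(z)=f(z+u-u_0)=g(z+u)$, unless $z+t\in\mathcal E(u_i)$ for one of at most $2m+1$ pairs $(t,i)$. These pairs do not depend on $z$. ∎

Narrow rectangles can be compared exactly using Karp–Rabin fingerprints [KR87].

**Fact 4.3.** *Let $Z\subseteq[0..2n)^2$ be a rectangle with one side of length $O(B)$. After $\tilde O(W)$-time preprocessing, one can decide in $\tilde O(1)$ time whether $\mathcal E(u)\cap Z=\emptyset$ for a given $u\in V$. W.h.p., the answers are correct for all such $Z$ and $u$ simultaneously.*

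*Proof.* Fix a prime of size $n^{\Theta(C)}$ that exceeds all labels, and draw random nonzero residues $\xi,\zeta$. We compare the sums $\sum f(x,y)\xi^x\zeta^y$ and $\sum g((x,y)+u)\xi^x\zeta^y$, both taken over $(x,y)\in Z$. They agree as polynomials if and only if $\mathcal E(u)\cap Z=\emptyset$. Their degrees are $O(n)$, so the Schwartz–Zippel lemma and a union bound give correctness.

The points of $f$ in $Z$ and the points of $g$ in $Z+V$ lie in $O(B)$ rows or in $O(B)$ columns, so we can read them all. We store the terms $g(x,y)\xi^x\zeta^y$ in a two-dimensional range tree. The second sum is the range sum over $Z+u$, multiplied by $\xi^{-u_1}\zeta^{-u_2}$. ∎

**Proposition 4.4.** *For a rectangle $\Gamma=I\times J\subseteq[0..2n)^2$ and a threshold $\tau>0$, one can answer $q$ queries $u\in V$ in $\tilde O(|I|/\tau+W+q)$ time in total. W.h.p., the following holds for every sequence of queries:*

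- *if $\mathcal E(u)\cap\Gamma=\emptyset$, then the answer is YES;*
- *if the answer is YES, then $\mathcal E(u)\cap\Gamma$ contains at most $(2m+1)\tau$ points of $f$.*

*Proof.* The *window* of $z$ is $z+[-B..B]^2$. The *core* consists of the elements of $\Gamma$ whose windows lie in $\Gamma$. The rest of $\Gamma$ is the *rim*, a union of at most four rectangles to which Fact 4.3 applies.

We sample the columns of $I$ once, at rate $\min\{1,C\tau^{-1}\log n\}$. A column contains at most two mismatches of any vector. Thus, the following holds w.h.p.

- If the core contains more than $\tau$ points of $f$, then one of them is in a sampled column.
- For every $u\in V$ with more than $\tau$ mismatches in the core, one of them is in a sampled column.

The rest of the proof is deterministic given these events and the event of Fact 4.3. It therefore applies to adaptive queries.

If no sampled column contains a point of $f$ in the core, we answer YES exactly when $\mathcal E(u)$ avoids the rim. This is correct by the first event.

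Otherwise, let $z_0$ be such a point. We maintain a set of *marked* elements of the core, initially $\{z_0\}$, whose windows are preprocessed using Fact 4.3. We also maintain a sequence of vectors, called the *basis*, and a dictionary $S$ storing its span. Both are initially empty. A query $u$ is handled as follows.

1. If $\mathcal E(u)$ meets the rim or the window of a marked element, answer NO.
2. If $u\in S$, answer YES.
3. Scan the sampled columns for an element of $\mathcal E(u)$ in the core. If one is found, mark it and answer NO.
4. Otherwise, append $u$ to the basis, update $S$, and answer YES.

*Correctness.* Every NO answer is justified by a mismatch in $\Gamma$. Every basis vector has no mismatches in the rim and at most $\tau$ in the core. If the answer is YES, then $u$ lies in the span of the basis, and all its mismatches in $\Gamma$ lie in the core. Their windows are contained in $\Gamma$, so Lemma 4.2 gives $|\mathcal E(u)\cap\Gamma|\le(2m+1)\tau$.

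*Number of scans.* No basis vector lies in the span of its predecessors. By Fact 4.1, Step 4 is reached at most $m$ times.

Suppose that Step 3 rejects $m+1$ vectors. Apply Fact 4.1 to them in reverse chronological order. Some vector $u$, rejected because of a mismatch $z$, then lies in the span of vectors rejected later. Those vectors passed Step 1 after $z$ was marked, so they have no mismatches in the window of $z$. Lemma 4.2 gives $z\notin\mathcal E(u)$, a contradiction. Hence there are at most $2m$ scans and at most $m+1$ marked elements.

*Running time.* No basis vector has a mismatch in the window of $z_0$. By Lemma 4.2, every $u\in S$ satisfies $g(z_0+u)=f(z_0)\ne0$. A column contains at most one point of $g$, so $u$ is determined by its first coordinate. Thus $|S|\le2(B+2W)+1$, and each update of $S$ takes $\tilde O(W)$ time. Each marking also takes $\tilde O(W)$ time, and each scan takes $\tilde O(1+|I|/\tau)$ time. Steps 1 and 2 take $\tilde O(1)$ time per query. ∎

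### 4.2 Finding a Shift by Meeting in the Middle

**Proposition 4.5.** *Each query of Problem 1.4 can be answered correctly w.h.p. in $\tilde O(\sqrt{r+1}\cdot|P|/\tau)$ time.*

*Proof.* We perform $O(\log n)$ independent trials. A trial selects $O(\sqrt{r+1})$ vectors in $\mathbb Z^d$, called *anchors*, for each forest, and it computes a *signature* for each anchor. We answer YES if, in some trial, an $F$-anchor and a $G$-anchor have equal signatures.

*Anchors.* Let $b=\lceil\sqrt{2r+1}\rceil$. Every integer in $[-r..r]$ equals $a'-a$ for some $a\in[0..b)$ and some multiple $a'$ of $b$ in $[-r..r+b)$. Each such $a$ defines at most one $F$-anchor, and each such $a'$ defines at most one $G$-anchor. For $d=1$, these anchors are $\min I_1+a$ and $\min I_1+s_1+a'$.

For $d=2$, draw $\lceil(|P|+b)/\tau\rceil$ independent uniform values $x_1,x_2,\dots$ from $[\min I_1-b\,..\max I_1]$.

- The $F$-anchor of $a$ is the first point of $f$ in $I_1\times I_2$ found in the columns $x_1+a,\ x_2+a,\dots$, if there is one.
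- The $G$-anchor of $a'$ is the first point of $g$ in $(I_1\times I_2)+s+[-r..r]^2$ found in the columns $x_1+s_1+a',\ x_2+s_1+a',\dots$, if there is one.

Suppose that $u$ is exact and $\|u-s\|_\infty\le r$. Choose $a,a'$ with $a'-a=u_1-s_1$. We claim that, with constant probability, their anchors $\alpha$ and $\beta$ exist and satisfy $\beta=\alpha+u$. For $d=1$, this always holds.

For $d=2$, the rectangle searched in $g$ contains $(I_1\times I_2)+u$, whose points are exactly the translates of the spine nodes. The rest of it is covered by $2r$ rows and $2r$ columns, so it holds at most $4r\le12\tau$ points. Thus, at least $\tau$ values of a draw find a spine node together with its translate, at most $12\tau$ values find a point in $g$ only, and the others find nothing. With probability at least $1-1/e$, some draw finds a point. The first such draw is of the first kind with probability at least $1/13$, which proves the claim.

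*Signatures.* Independently of the anchors, sample $U\subseteq\mathbb Z$ at rate $p=\min\{1,1/(200\tau)\}$ and draw a uniform $\theta\in[0..8r]$. The signature of an $F$-anchor $\alpha$ consists of the numbers $\lfloor(\alpha_j+\theta)/(8r+1)\rfloor$ for $j\in[1..d]$ and the set
$$\big\{(i,j,\,x-\alpha_i,\,y-\alpha_j,\,f(x,y)):\ i\le j,\ (x,y)\in I_i\times I_j,\ f(x,y)\ne0,\ x-\alpha_i\in U\big\}.$$
The signature of a $G$-anchor $\beta$ consists of the numbers $\lfloor(\beta_j-s_j+\theta)/(8r+1)\rfloor$ and the analogous set, with $\beta$, $g$, and the intervals $I_j+s_j$ in place of $\alpha$, $f$, and $I_j$.

Only an interval of length $O(|P|)$ is relevant in $U$. Hence each anchor and each signature takes $\tilde O(|P|/\tau)$ time to compute. We find equal signatures by sorting, within the claimed time.

*Completeness.* Let $\beta=\alpha+u$, where $u$ is exact and $\|u-s\|_\infty\le r$. The set in the signature of $\alpha$ is the one that $\beta$ would have if we used the intervals $I_j+u_j$ instead of $I_j+s_j$. This replacement changes each of the at most three rectangles only within $2r$ rows and $2r$ columns. It therefore affects at most $12r\le36\tau$ tuples, and $U$ selects one of them with probability at most $36\tau p<1/4$. Each of the $d$ rounded numbers differs between the two signatures with probability at most $r/(8r+1)<1/8$.

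The signatures are thus equal with probability at least $1/2$. A trial succeeds with constant probability, and w.h.p. some trial does.

*Soundness.* Suppose that $\alpha$ and $\beta$ have equal signatures, and let $u=\beta-\alpha$. The rounded numbers give $\|u-s\|_\infty\le8r$. The sets show that $u$ misses no node $(x,y)\in I_i\times I_j$ with $x-\alpha_i\in U$.

Fix a pair $(\alpha,u)$ such that $u$ misses more than $C\tau\log n$ nodes inside $P$. These nodes give at least half as many distinct offsets $x-\alpha_i$, so w.h.p. $U$ contains one of them. A union bound over the polynomially many possible pairs completes the proof. ∎

### 4.3 Proof of Theorem 1.5

For part (a), we build the structure of Proposition 4.4 for each of the at most three rectangles $I_i\times I_j$ with $i\le j$. Given $s$, we try every $u_1\in[s_1-r..s_1+r]$.

If $d=2$, an exact shift must map the node $(\min I_1,\max I_2)$ to a node of $G$. One query to column $\min I_1+u_1$ therefore determines the only possible $u_2$. We discard $u_1$ if this column has no point or if $|u_2-s_2|>r$.

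We answer YES if, for some remaining candidate $u$, the structure of every rectangle $I_i\times I_j$ answers YES to $(u_i,u_j)\in V$. Every exact shift within distance $r$ of $s$ is tried and passes. Every shift that passes misses at most $3(2m+1)\tau=O(\tau\log n)$ nodes inside $P$. Each match query makes $O(r+1)$ queries to the three structures, which gives the stated time.

For part (b), we draw the randomness of Proposition 4.5 once and take a union bound over the $(2W+1)^d$ possible queries. ∎

## References

- **[AKO10]** A. Andoni, R. Krauthgamer, K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. FOCS 2010.
- **[And17]** A. Andoni. High frequency moments via max-stability. ICASSP 2017.
- **[BCFK24]** K. Bringmann, A. Cassis, N. Fischer, T. Kociumaka. Faster sublinear-time edit distance. SODA 2024.
- **[BCFN22]** K. Bringmann, A. Cassis, N. Fischer, V. Nakos. Almost-optimal sublinear-time edit distance in the low distance regime. STOC 2022.
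- **[BCR20]** J. Brakensiek, M. Charikar, A. Rubinstein. A simple sublinear algorithm for gap edit distance. arXiv:2007.14368.
- **[BEK+03]** T. Batu, F. Ergün, J. Kilian, A. Magen, S. Raskhodnikova, R. Rubinfeld, R. Sami. A sublinear algorithm for weakly approximating edit distance. STOC 2003.
- **[BGHS19]** M. Boroujeni, M. Ghodsi, M. Hajiaghayi, S. Seddighin. $1+\epsilon$ approximation of tree edit distance in quadratic time. STOC 2019.
- **[Bro97]** A. Broder. On the resemblance and containment of documents. Compression and Complexity of Sequences, 1997.
- **[CGK+20]** T. M. Chan, S. Golan, T. Kociumaka, T. Kopelowitz, E. Porat. Approximating text-to-pattern Hamming distances. STOC 2020.
- **[DGH+23]** D. Das, J. Gilbert, M. Hajiaghayi, T. Kociumaka, B. Saha. Weighted edit distance computation: Strings, trees, and Dyck. STOC 2023.
- **[GKKS22]** E. Goldenberg, T. Kociumaka, R. Krauthgamer, B. Saha. Gap edit distance via non-adaptive queries: Simple and optimal. FOCS 2022.
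- **[GKKS23]** E. Goldenberg, T. Kociumaka, R. Krauthgamer, B. Saha. An algorithmic bridge between Hamming and Levenshtein distances. ITCS 2023.
- **[GKS19]** E. Goldenberg, R. Krauthgamer, B. Saha. Sublinear algorithms for gap edit distance. FOCS 2019.
- **[HKNS26]** B. Hu, T. Kociumaka, J. Nogler, B. Saha. Tree edit distance: Near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250.
- **[JK25]** C. Jin, T. Kociumaka. Near-optimal property testers for pattern matching. arXiv:2510.17645.
- **[KR87]** R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. IBM Journal of Research and Development, 1987.
- **[KS20]** T. Kociumaka, B. Saha. Sublinear-time algorithms for computing & embedding gap edit distance. FOCS 2020.
- **[KS25]** T. Kociumaka, A. Shahali. Faster algorithm for bounded tree edit distance in the low-distance regime. ESA 2025.
- **[NPS+25]** J. Nogler, A. Polak, B. Saha, V. Vassilevska Williams, Y. Xu, C. Ye. Faster weighted and unweighted tree edit distance and APSP equivalence. STOC 2025.
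- **[SS22]** M. Seddighin, S. Seddighin. $3+\epsilon$ approximation of tree edit distance in truly subquadratic time. ITCS 2022.
- **[Tai79]** K.-C. Tai. The tree-to-tree correction problem. Journal of the ACM, 1979.
- **[TV06]** T. Tao, V. Vu. *Additive Combinatorics*. Cambridge University Press, 2006.
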